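# A short proof of the large deviation principles for the two-parameter Dirichlet process and Poisson–Dirichlet distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng proved a large deviation principle for the two-parameter Dirichlet (Pitman–Yor) process $\Xi$ as $\theta\to\infty$. We prove it by a single change of measure. Tilting by the power $(\int f\,d\Xi)^{-\theta}$ turns $\Xi$ into a reweighted process of the same kind. The upper bound then follows from Markov's inequality and the lower bound from Chebyshev's inequality. A second power tilt proves Feng's principles for the GEM and Poisson–Dirichlet distributions simultaneously. No theorem of large deviation theory is used.

## 1. Introduction

Fix $0<\alpha<1$. For $\theta>0$, let $U_i\sim\mathrm{Beta}(1-\alpha,\theta+i\alpha)$, $i\ge1$, be independent, and put
$$X_i=(1-U_1)\cdots(1-U_{i-1})U_i .$$
The law of $X=(X_i)$ is $\mathrm{GEM}(\theta,\alpha)$. The law of its decreasing rearrangement $X^\downarrow$ is the Poisson–Dirichlet distribution $\mathrm{PD}(\theta,\alpha)$.

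Let $E$ be a compact metric space, and let $M_1(E)$ be the compact space of probability measures on $E$ with the weak topology. Given $\nu\in M_1(E)$, let $\xi_1,\xi_2,\dots$ be i.i.d. with law $\nu$ and independent of $X$. The *two-parameter Dirichlet process* is
$$\Xi=\sum_i X_i^\downarrow\,\delta_{\xi_i},$$
and we denote its law by $\mathcal D_{\theta,\nu}$. We write $\mu(f)=\int f\,d\mu$, and $f\mu$ for the measure with density $f$ with respect to $\mu$. Every large deviation principle (LDP) below is for $\theta\to\infty$ with speed $\theta$.

**Theorem A.** *If $\nu$ has support $E$, then $\Xi$ satisfies the LDP on $M_1(E)$ with good rate function*
$$I^\alpha(\mu)=\sup_{f\in C(E),\ f\ge0}\Big\{\frac1\alpha\log\nu(f^\alpha)+1-\mu(f)\Big\}.$$

Let $\Delta=\{x\in[0,1]^{\mathbb N}:\sum_i x_i\le1\}$ and $\nabla=\{x\in\Delta:x_1\ge x_2\ge\cdots\}$. Both are compact in the product topology.

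**Theorem B.** *The sequences $X$ and $X^\downarrow$ satisfy the LDP on $\Delta$ and $\nabla$ respectively, with good rate function $-\log(1-\sum_i x_i)$.*

### Previous work

Both theorems are due to Feng [4, Theorems 2.2, 3.4 and 4.7 in the arXiv version]; see also the monograph [5]. He states Theorem A for $E=[0,1]$ and nonatomic $\nu$ of full support. For $\alpha=0$, the analogue of Theorem A is due to Lynch and Sethuraman [9] and Dawson and Feng [1] (see also [7]), and the analogue of Theorem B for $X^\downarrow$ is in [2].

For $\alpha>0$, Feng's proofs are the simplest earlier ones that I know of.

* For Theorem A, he represents $\Xi$ by a tempered stable subordinator run for an independent gamma time. He verifies steepness and applies the Gärtner–Ellis theorem to its increments. He then contracts through the normalization map and evaluates the resulting inf–sup. Finally he identifies $I^\alpha$ as a supremum over partitions and lifts the finite-dimensional LDPs to $M_1(E)$.
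* For $X^\downarrow$, he analyses Perman's formula for the joint density of the largest weights, an alternating sum of multiple integrals. He also uses the one-parameter LDP of [2] and Pukhalskii's theorem on subsequential LDPs.

### What is new

The contribution is a pair of direct proofs that need none of those steps. The only results quoted beyond elementary probability and measure theory are three textbook properties of Poisson processes, stated in Section 2. Even the representation of $\Xi$ that we use is derived from the definition above.

The proof of Theorem A allows any compact $E$ and allows $\nu$ to have atoms. In Section 5, which the proofs do not need, we also identify $I^\alpha$ as a Rényi divergence.

The ingredients are classical, and the idea of tilting is Cramér's. Lemma 1 and its method of proof come from Perman, Pitman and Yor [10]; see also [11, Proposition 14]. Lemma 2 expresses the scaling of stable random measures. Its total-mass assertion is Tsilevich's two-parameter Markov–Krein identity [12, 14], recently reproved in [3]. Related quasi-invariance results appear in [13] and [6, Section 4]. The point here is that this scaling gives both halves of the LDP directly on $M_1(E)$.

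### The form of the LDP that we verify

Write a rate function as $-\log R$. The LDP for a family $Y=Y_\theta$ is equivalent to the following two statements.

* **(U)** If $K$ is closed and nonempty and $t>\sup_K R$, then $\limsup_{\theta\to\infty}\mathbb P(Y\in K)^{1/\theta}\le t$.
* **(L)** If $G$ is open, $y\in G$ and $0<t<R(y)$, then $\liminf_{\theta\to\infty}\mathbb P(Y\in G)^{1/\theta}\ge t$.

In both theorems $R$ will be a $[0,1]$-valued infimum of continuous functions on a compact space, so $-\log R$ is a good rate function.

## 2. The stable representation

We use three facts about a Poisson process $\Pi$ with $\sigma$-finite intensity $\lambda$ [8, Chapters 4 and 5].

* Attaching i.i.d. marks with law $\nu$ gives a Poisson process with intensity $\lambda\otimes\nu$.
* The image of $\Pi$ under a measurable map is Poisson, with the image of $\lambda$ as its intensity.
* (Mecke's formula.) For measurable $H\ge0$,
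$$\mathbf E\sum_{s\in\Pi}H(s,\Pi\setminus\{s\})=\mathbf E\int H(s,\Pi)\,\lambda(ds).$$

Under $\mathbf P$, let $\Pi=\{J_1>J_2>\cdots\}$ be Poisson on $(0,\infty)$ with intensity $\alpha s^{-1-\alpha}ds$. The sum $T=\sum_iJ_i$ is almost surely finite, because $\min(s,1)$ is integrable for this intensity. Since $J_1^{-\alpha}$ is a standard exponential variable,
$$Z_\theta:=\mathbf E\,T^{-\theta}\le \mathbf E\,J_1^{-\theta}<\infty .$$
Define the probability measure $\mathbf P_\theta=Z_\theta^{-1}T^{-\theta}\,\mathbf P$.

The *size-biased permutation* of a summable positive sequence lists its terms by sampling without replacement, with probabilities proportional to size. Every term is eventually listed, since its chance of being picked next never decreases while it waits.

**Lemma 1** ([10]). *Under $\mathbf P_\theta$, the size-biased permutation of $(J_i/T)$ has the law of $X$. Hence $(J_i/T)$ has the law of $X^\downarrow$.*

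*Proof.* Let $J$ be the first point picked. For measurable $F\ge0$, Mecke's formula and the substitution $s=Tu/(1-u)$ give
$$
\begin{aligned}
\mathbf E_\theta F\Big(\frac JT,\Pi\setminus\{J\}\Big)
&=\frac{\alpha}{Z_\theta}\,\mathbf E\int_0^\infty s^{-\alpha}(s+T)^{-\theta-1}F\Big(\frac s{s+T},\Pi\Big)\,ds\\
&=\frac{\alpha}{Z_\theta}\int_0^1u^{-\alpha}(1-u)^{\theta+\alpha-1}\,\mathbf E\big[T^{-\theta-\alpha}F(u,\Pi)\big]\,du .
\end{aligned}
$$
So $J/T$ is $\mathrm{Beta}(1-\alpha,\theta+\alpha)$ and is independent of the remaining points, which have law $\mathbf P_{\theta+\alpha}$. Iterate. $\square$

In particular, $X$ is distributed as the size-biased permutation of $X^\downarrow$, so
$$\mathbb E\sum_iX_i^2=\mathbb EX_1=\frac{1-\alpha}{1+\theta}.\tag{1}$$
Let $h$ be bounded and Borel. Given $X$, the variable $\Xi(h)$ has mean $\nu(h)$ and variance at most $\|h\|_\infty^2\sum_iX_i^2$. By Chebyshev's inequality, for every base measure $\nu$,
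$$\Xi(h)\to\nu(h)\quad\text{in probability as }\theta\to\infty.\tag{2}$$

## 3. Proof of Theorem A

Let $\mathcal F$ be the set of Borel functions $f$ on $E$ with $0<\inf f\le\sup f<\infty$ and $\nu(f^\alpha)=1$.

**Lemma 2.** *For $f\in\mathcal F$, the measure $\mathbb Q=\Xi(f)^{-\theta}\,\mathbb P$ is a probability measure. Under $\mathbb Q$, the random measure $\Xi'=f\Xi/\Xi(f)$ has law $\mathcal D_{\theta,f^\alpha\nu}$.*

*Proof.* Attach i.i.d. marks $\xi_i\sim\nu$ to the points $J_i$, and put $S_\nu=\sum_iJ_i\delta_{\xi_i}$. By Lemma 1, for measurable $\Phi\ge0$,
$$\int\Phi\,d\mathcal D_{\theta,\nu}=Z_\theta^{-1}\,\mathbf E\Big[S_\nu(1)^{-\theta}\,\Phi\Big(\frac{S_\nu}{S_\nu(1)}\Big)\Big].\tag{3}$$
The intensity of the Poisson process $\{(J_i,\xi_i)\}$ gives mass $s^{-\alpha}\nu(A)$ to $(s,\infty)\times A$. The intensity of its image $\{(f(\xi_i)J_i,\xi_i)\}$ gives the same set mass
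$$\int_A(s/f)^{-\alpha}\,d\nu=s^{-\alpha}(f^\alpha\nu)(A).$$
Hence $fS_\nu$ has the law of $S_{f^\alpha\nu}$. Applying (3) first to $\nu$ and then to $f^\alpha\nu$ gives
$$\mathbb E\big[\Xi(f)^{-\theta}\,\Phi(\Xi')\big]
=Z_\theta^{-1}\,\mathbf E\Big[S_\nu(f)^{-\theta}\,\Phi\Big(\frac{fS_\nu}{S_\nu(f)}\Big)\Big]
=\int\Phi\,d\mathcal D_{\theta,f^\alpha\nu}.\qquad\square$$

**The rate function.** Put
$$R(\mu)=\inf_{f\in\mathcal F}\mu(f)=\inf_{f\in\mathcal F\cap C(E)}\mu(f).\tag{4}$$
To see that the infima agree, approximate $f\in\mathcal F$ in $L^1(\mu+\nu)$ by continuous functions with values in $[\inf f,\sup f]$, and renormalize.

In the definition of $I^\alpha$ we may restrict to strictly positive functions, by adding a constant that tends to $0$. These are the functions $cf$ with $c>0$ and $f\in\mathcal F\cap C(E)$. Since
$$\sup_{c>0}\{\log c+1-c\,\mu(f)\}=-\log\mu(f),$$
we have $I^\alpha=-\log R$.

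**Upper bound.** By Lemma 2, $\mathbb E\,\Xi(f)^{-\theta}=1$ for $f\in\mathcal F$. Markov's inequality gives
$$\mathbb P\big(\Xi(f)<t\big)\le t^\theta\qquad(t>0).$$
Let $K$ be closed and $t>\sup_KR$. By (4), the open sets $\{\mu:\mu(f)<t\}$ with $f\in\mathcal F\cap C(E)$ cover the compact set $K$. Some finite number $N$ of them suffice, so $\mathbb P(\Xi\in K)\le Nt^\theta$ for all $\theta$. This proves (U).

**Lower bound.** Let $G$ be open, $\mu\in G$ and $0<t<R(\mu)$.

For $0<\varepsilon<1$, partition $E$ into finitely many Borel cells $A_j$ with diameter at most $\varepsilon$ and nonempty interior. (On $[0,1]$, take intervals. In general, assign each point to its nearest point in a finite $\varepsilon/2$-net, breaking ties by a fixed order.) Full support gives $\nu(A_j)>0$. Define the probability measure $\mu'=g\nu$ by
$$g=\varepsilon+(1-\varepsilon)\frac{\mu(A_j)}{\nu(A_j)}\quad\text{on }A_j .$$
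Continuous functions on $E$ are uniformly continuous, so $\mu'\to\mu$ weakly as $\varepsilon\to0$. Fix $\varepsilon$ so small that $\mu'\in G$ and $(1-\varepsilon)R(\mu)>t$.

Let $f$ be the constant multiple of $g^{-1/(1-\alpha)}$ that lies in $\mathcal F$. Since $f$ is constant on each cell,
$$\mu'(f)=\varepsilon\nu(f)+(1-\varepsilon)\mu(f)\ge(1-\varepsilon)R(\mu)>t.\tag{5}$$
Take $\mathbb Q$ and $\Xi'$ from Lemma 2, and apply (2) to $\Xi'$. For every bounded Borel $h$,
$$\Xi(h)=\frac{\Xi'(h/f)}{\Xi'(1/f)}\ \longrightarrow\ \frac{\nu(hf^{\alpha-1})}{\nu(f^{\alpha-1})}=\mu'(h)\quad\text{in }\mathbb Q\text{-probability}.\tag{6}$$
The last equality holds because $f^{\alpha-1}$ is proportional to $g$.

The set $G$ contains a neighbourhood of $\mu'$ defined by finitely many test functions. Apply (6) to these functions and to $f$. By (5), the event $B=\{\Xi\in G,\ \Xi(f)>t\}$ has $\mathbb Q(B)\to1$. Therefore
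$$\mathbb P(\Xi\in G)\ge\mathbb E_{\mathbb Q}\big[\Xi(f)^\theta\,\mathbf 1_B\big]\ge t^\theta\,\mathbb Q(B)=(1-o(1))\,t^\theta .$$
This proves (L), and hence Theorem A. $\blacksquare$

*Remark.* If $\nu$ does not have full support, apply the theorem on $\operatorname{supp}\nu$. The LDP then holds on $M_1(E)$ with rate $I^\alpha$ on the closed subset $M_1(\operatorname{supp}\nu)$ and rate $+\infty$ elsewhere.

## 4. Proof of Theorem B

Put $r_k(x)=1-x_1-\dots-x_k$, with $r_0=1$. We verify (U) and (L) with $r=\inf_kr_k$ in the role of $R$.

Since $r_k(X)=\prod_{i\le k}(1-U_i)$, we have for each fixed $k$
$$1\le C_k(\theta):=\mathbb E\,r_k(X)^{-\theta}=\prod_{i=1}^k\frac{\mathrm B(1-\alpha,i\alpha)}{\mathrm B(1-\alpha,\theta+i\alpha)}=O(\theta^k).\tag{7}$$
Here $\mathrm B$ is the beta function, and we used $\mathrm B(1-\alpha,b)\ge \mathrm B(1,b)=1/b$.

**Upper bound.** Let $K$ be closed in $\Delta$ or $\nabla$, and let $t>\sup_Kr$. We may assume $t<1$. For $x\in K$, the least $k$ with $r_k(x)<t$ satisfies $x_k>0$. By compactness, $K$ is therefore covered by finitely many open sets of the form
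$$V=\{y:\ r_k(y)<t,\ y_k>\varepsilon\},\qquad k\ge1,\ \varepsilon>0 .$$
Markov's inequality gives
$$\mathbb P(X\in V)\le\mathbb P\big(r_k(X)<t\big)\le C_k(\theta)\,t^\theta .$$
When $X^\downarrow\in V$, its size-biased permutation begins with $X_1^\downarrow,\dots,X_k^\downarrow$ with conditional probability at least $X_1^\downarrow\cdots X_k^\downarrow\ge\varepsilon^k$. That permutation has the law of $X$, so
$$\varepsilon^k\,\mathbb P(X^\downarrow\in V)\le\mathbb P\big(r_k(X)<t\big)\le C_k(\theta)\,t^\theta .$$
Summing over the cover and using (7) proves (U) in both cases.

**Lower bound.** Let $G$ be open in $\Delta$ or $\nabla$, let $x\in G$, and let $0<t<r(x)$. The truncations $(x_1,\dots,x_k,0,0,\dots)$ converge to $x$, and truncation does not decrease $r$. So we may assume that $x_i=0$ for $i>k$. Choose $\delta>0$ such that $r(x)-k\delta>t$ and $G$ contains every point $y$ of the space with $\|y-x\|_\infty\le\delta$. Consider the independent events
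$$A=\Big\{\max_{i\le k}|X_i-x_i|\le\delta\Big\},\qquad B=\Big\{\sup_{j\ge1}\frac{X_{k+j}}{r_k(X)}\le\delta\Big\}.$$

The sequence $(X_{k+j}/r_k(X))_{j\ge1}$ has law $\mathrm{GEM}(\theta+k\alpha,\alpha)$. By (1) and Markov's inequality, $\mathbb P(B)\to1$.

Under $\mathbb Q=C_k(\theta)^{-1}r_k(X)^{-\theta}\,\mathbb P$, the variables $U_i$, $i\le k$, are independent with laws $\mathrm{Beta}(1-\alpha,i\alpha)$. Hence $q=\mathbb Q(A)$ does not depend on $\theta$. It is positive, because $A$ occurs whenever each $U_i$ is close enough to $x_i/r_{i-1}(x)\in[0,1]$. On $A$ we have $r_k(X)>t$, so
$$\mathbb P(A)=C_k(\theta)\,\mathbb E_{\mathbb Q}\big[r_k(X)^\theta\,\mathbf 1_A\big]\ge q\,t^\theta .$$

On $A\cap B$ we have $\|X-x\|_\infty\le\delta$. If $x\in\nabla$, then also $\|X^\downarrow-x\|_\infty\le\delta$, because the $n$th largest term of a sequence $y$ equals $\sup_{|S|=n}\min_{i\in S}y_i$, which is $1$-Lipschitz for $\|\cdot\|_\infty$. In either case, the probability of falling in $G$ is at least
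$$\mathbb P(A)\,\mathbb P(B)\ge(q-o(1))\,t^\theta .$$
This proves (L), and hence Theorem B. $\blacksquare$

## 5. The rate function in closed form

**Proposition C.** *Let $p=1/(1-\alpha)$. Then $I^\alpha(\mu)$ is the Rényi divergence of order $p$ of $\nu$ from $\mu$:*
$$I^\alpha(\mu)=\frac1{p-1}\log\int\Big(\frac{d\nu}{d\mu}\Big)^{p}d\mu\quad\text{if }\nu\ll\mu,\qquad I^\alpha(\mu)=\infty\quad\text{otherwise}.$$

*Proof.* By (4), after rescaling and adding constants that tend to $0$,
$$I^\alpha(\mu)=\sup_f\Big\{\frac1\alpha\log\nu(f^\alpha)-\log\mu(f)\Big\},$$
where $f$ ranges over the bounded nonnegative Borel functions with $\nu(f^\alpha)>0$. If $\mu(A)=0<\nu(A)$ for some $A$, then $f=\mathbf 1_A$ gives $I^\alpha(\mu)=\infty$.

Otherwise let $h=d\nu/d\mu$. Hölder's inequality gives
$$\nu(f^\alpha)=\mu(hf^\alpha)\le\mu(f)^\alpha\,\mu(h^p)^{1-\alpha},$$
so $I^\alpha(\mu)\le\frac{1-\alpha}\alpha\log\mu(h^p)$.

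Conversely, $f_n=\min(h,n)^p$ satisfies $hf_n^\alpha\ge f_n$, because $1+p\alpha=p$. Thus $\nu(f_n^\alpha)\ge\mu(f_n)>0$, and so $I^\alpha(\mu)\ge\frac{1-\alpha}\alpha\log\mu(f_n)$. Let $n\to\infty$ by monotone convergence, and note that $\frac{1-\alpha}\alpha=\frac1{p-1}$. $\square$

Equivalently, $I^\alpha(\mu)=\beta^{-1}\log\nu(h^\beta)$ with $\beta=\alpha/(1-\alpha)$. By Jensen's inequality, this is nondecreasing in $\alpha$ and is at least $\nu(\log h)$, the rate for $\alpha=0$. Both comparisons are strict when $h$ is bounded and not $\nu$-almost surely constant. This recovers Feng's comparison of the one- and two-parameter rates [4, Lemma 4.6].

## References

1. D. A. Dawson and S. Feng, Large deviations for the Fleming–Viot process with neutral mutation and selection, II. *Stochastic Process. Appl.* 92 (2001), 131–162.
2. D. A. Dawson and S. Feng, Asymptotic behavior of the Poisson–Dirichlet distribution for large mutation rate. *Ann. Appl. Probab.* 16 (2006), 562–582.
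3. E. Dolera and S. Favaro, The variance of the Pitman–Yor process: Cifarelli–Regazzini-type identities and inversion formulas. arXiv:2608.10215 (2026).
4. S. Feng, Large deviations for Dirichlet processes and Poisson–Dirichlet distribution with two parameters. *Electron. J. Probab.* 12 (2007), 787–807. arXiv:math/0611706.
5. S. Feng, *The Poisson–Dirichlet Distribution and Related Topics*. Springer, 2010.
6. S. Feng and F. Xu, Gamma-Dirichlet structure and two classes of measure-valued processes. arXiv:1112.4557 (2011).
7. A. Ganesh and N. O'Connell, A large-deviation principle for Dirichlet posteriors. *Bernoulli* 6 (2000), 1021–1034.
8. G. Last and M. Penrose, *Lectures on the Poisson Process*. Cambridge University Press, 2017.
9. J. Lynch and J. Sethuraman, Large deviations for processes with independent increments. *Ann. Probab.* 15 (1987), 610–627.
10. M. Perman, J. Pitman and M. Yor, Size-biased sampling of Poisson point processes and excursions. *Probab. Theory Related Fields* 92 (1992), 21–39.
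11. J. Pitman and M. Yor, The two-parameter Poisson–Dirichlet distribution derived from a stable subordinator. *Ann. Probab.* 25 (1997), 855–900.
12. N. Tsilevich, Distribution of the mean value for certain random measures. *J. Math. Sci.* 96 (1999), 3616–3623.
13. N. Tsilevich, A. Vershik and M. Yor, Distinguished properties of the gamma process, and related topics. arXiv:math/0005287 (2000).
14. A. Vershik, M. Yor and N. Tsilevich, On the Markov–Krein identity and quasi-invariance of the gamma process. *J. Math. Sci.* 121 (2004), 2303–2310.
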